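\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\U}{\mathscr{U}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sact}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title[Discreteness of Minimizers of Causal Variational Principles]
{Discreteness of Minimizers of \\ Causal Variational Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

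\begin{abstract}
Causal variational principles with Lagrangian $\max(0,\D)$ are studied on manifolds of any dimension, for finite or infinite total volume. It is proven that if $\D$ is concave on its light cones, then every local minimizer is a locally finite sum of weighted Dirac measures. No symmetry, analyticity or algebraic structure is assumed. The proof rests on a second-order Euler-Lagrange equation which holds at every accumulation point of the support, and to which the cusp of the Lagrangian does not contribute. On the sphere $S^d$, all minimizers have finite support for $\tau\geq\sqrt3$ and every $d$. On compact manifolds, finite support is also shown to be generic, without concavity. An example shows that it is not universal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

In the theory of causal fermion systems, space-time is the support of a measure which minimizes the causal action (see~\cite{FKT}). A central expectation of the theory is that minimizing forces this support to be discrete, which would provide an intrinsic ultraviolet cutoff. We study this question in the framework of Finster and Schiefeneder~\cite{FS}, extended to non-compact manifolds as in~\cite{FL}.

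Let $\F$ be a smooth manifold without boundary. Let $\D\in C^2(\F\times\F)$ be symmetric, positive on the diagonal and of class $C^4$ near the diagonal. The {\em Lagrangian} and the {\em action} of a non-zero Radon measure $\rho$ are
\[ \L=\max(0,\D)\:,\qquad \Sact(\rho)=\iint \L(x,y)\,d\rho(x)\,d\rho(y)\:. \]
The set $M=\supp\rho$ is called {\em space-time}. Two points are {\em timelike} or {\em spacelike} separated if $\D$ is positive or negative, respectively, and $\J(x)=\{y:\D(x,y)\geq0\}$ is the {\em closed light cone} of~$x$. We assume {\em compact range}: the light cones of the points of a compact set lie in a common compact set. This is automatic if $\F$ is compact. We write
\[ \ell(x)=\int\L(x,y)\,d\rho(y)\:,\qquad \L(\alpha,\beta)=\iint\L(x,y)\,d\alpha(x)\,d\beta(y)\:. \]
Adding a compactly supported signed measure $\alpha$ to $\rho$ changes the action by
\begin{equation}\label{diff}
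2\int\ell\,d\alpha+\L(\alpha,\alpha)\:,
\end{equation}
an expression which is meaningful even if $\Sact(\rho)$ is infinite.

\begin{Def}\label{defmin}
The measure $\rho$ is a {\bf minimizer} if \eqref{diff} is non-negative for all such $\alpha$ with $\alpha(\F)=0$ and $\rho+\alpha\geq0$. It is a {\bf local minimizer} if there is an open cover $\U$ of $\F$ such that this holds whenever, in addition, $\alpha=\alpha_1+\alpha_2$, where each $\alpha_i$ has total volume zero and compact support in a member of~$\U$.
\end{Def}

Local minimizers include all minimizers. They also include all local minimizers for the Wasserstein distance $d_\infty$ considered in~\cite{BCLR,CFP}, as one sees by taking a cover by small balls.

Apart from explicit solutions, little has been established about discreteness. In~\cite{FS} it is shown under general assumptions that $M$ is either completely timelike or has empty interior. The simplest example is the sphere, where
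\begin{equation}\label{Dsphere}
\D(x,y)=\frac14\,\big(1+\la x,y\ra\big)\big(2-\tau^2(1-\la x,y\ra)\big)\:.
\end{equation}
For $\F=S^2$, B\"auml, Finster, Schiefeneder and von der Mosel~\cite{BFSM} proved that $M$ lies on finitely many analytic curves if $\tau>\sqrt3$, and that it has Hausdorff dimension at most $6/7$ if $\tau>\sqrt6$. They also point out the physical interest of a general discreteness result. Our main theorem is such a result.

\begin{Def}\label{defconcave}
The function $\D$ is {\bf concave on light cones} if for every $x\in\F$ and every non-zero $w\in T_x\F$ there is a smooth curve $\gamma$ with $\gamma(0)=x$ and $\dot\gamma(0)=w$ such that
\[ \frac{d^2}{dt^2}\,\D\big(\gamma(t),y\big)\Big|_{t=0}\leq0\qquad\text{for all }y\in\J(x)\:, \]
with strict inequality for $y=x$.
\end{Def}

\begin{Thm}\label{thmmain}
If $\D$ is concave on light cones, then the support of every local minimizer has no accumulation point. Thus every local minimizer is a locally finite sum of weighted Dirac measures, and a finite sum if $\F$ is compact.
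\end{Thm}

The hypothesis holds for the natural Lagrangians of short range in any Riemannian geometry.

\begin{Corollary}\label{corriem}
Let $\F$ be a complete Riemannian manifold with injectivity radius larger than $R$ and sectional curvature less than $\pi^2/(2R)^2$. Let $\phi$ be a smooth, even and concave function on $[-R,R]$ with $\phi''(0)<0$ and $\phi(R)=0$. Let $\L(x,y)$ be $\phi(\dist(x,y))$ if $\dist(x,y)\leq R$, and zero otherwise. Then the support of every local minimizer has no accumulation point.
\end{Corollary}

This covers $\L=\max(0,R^2-\dist^2)$ for all $R$ in Euclidean and hyperbolic space, and for all small $R$ on any compact Riemannian manifold.

Theorem~\ref{thmmain} is deduced from an identity which requires no concavity. A {\em multiplier at $x$} is a Borel function $\theta:\F\to[0,1]$ which equals one where $\D(x,\cdot)>0$, vanishes where $\D(x,\cdot)<0$, and for which $x$ is a critical point of the $C^2$-function
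\begin{equation}\label{Gdef}
G_\theta(z)=\int\theta(y)\,\D(z,y)\,d\rho(y)\:.
\end{equation}
A vector $w\in T_x\F$ is a {\em tangent direction} of $M$ if, in some chart, it is the limit of $(x_j-x)/|x_j-x|$ for points $x_j\in M\setminus\{x\}$ converging to~$x$.

\begin{Thm}[Second-order Euler-Lagrange equation]\label{thmEL2}
Let $\rho$ be a local minimizer and $w$ a tangent direction of $M$ at $x$. Then there is a multiplier $\theta$ at $x$ such that the Hessian of $G_\theta$ at $x$ satisfies
\[ \nabla^2G_\theta(w,w)=0\:. \]
\end{Thm}

The function \eqref{Dsphere} makes sense on every sphere $S^d$. It is a multiple of the causal Lagrangian of the operators $1+\tau\sum_ix^i\gamma_i$, where the $\gamma_i$ are anti-commuting Hermitian involutions. The case $d=4$ belongs to the physical spin dimension two (see~\cite[Section~4]{FJK}). The next theorem strengthens the conclusions of both main theorems of~\cite{BFSM} to finiteness, in all dimensions.

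\begin{Thm}\label{thmsphere}
Let $\F=S^d$ with $d\geq1$, and let $\D$ be given by \eqref{Dsphere}. If $\tau\geq\sqrt6$, every local minimizer has finite support. If $\tau\geq\sqrt3$, every minimizer has finite support.
\end{Thm}

Without concavity, discreteness remains true generically, even if the symmetries of the problem must be preserved. Here Definition~\ref{defmin} is used for an arbitrary continuous symmetric Lagrangian.

\begin{Thm}\label{thmgeneric}
Let a compact Lie group (possibly trivial) act smoothly on a compact manifold $\F$. Let $\mathscr E$ be the space of smooth, symmetric and invariant functions on $\F\times\F$, with the $C^\infty$-topology. Let $\D_0$ be smooth and symmetric near the diagonal. Then there is an open and dense set $\mathscr O\subset\mathscr E$ with the following property. If $E\in\mathscr O$, and if a continuous symmetric Lagrangian agrees with $\D_0+E$ near the diagonal, then all its local minimizers have finite support.
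\end{Thm}

This applies to the causal action with prescribed eigenvalues in every spin dimension and for any finite number of particles (Corollary~\ref{corcfs}). On the other hand, Proposition~\ref{prpexample} exhibits a minimizer of positive dimension with spacelike separated points. Some hypothesis in Theorems~\ref{thmmain} and~\ref{thmgeneric} is therefore needed.

Two limitations should be stated. The conjecture on $S^2$ in~\cite{FS,BFSM} includes the range $\sqrt2<\tau<\sqrt3$, which is not treated here. Moreover, we do not decide whether all minimizers of the unperturbed causal action are discrete if there are more than two particles.

Section~\ref{seccontext} compares our approach with earlier work, and Section~\ref{secprelim} collects the first and second variations. In Section~\ref{sectaylor} we derive Taylor expansions of the Lagrangian along space-time. They are used in Section~\ref{secEL2} to prove Theorems~\ref{thmEL2} and~\ref{thmmain}. Sections~\ref{secsphere}, \ref{secgeneric} and~\ref{secexample} contain the results on spheres, the generic result and the example.

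\section{General Mathematical Context}\label{seccontext}

For interaction potentials which behave like $-|x|^\alpha$ at the origin, the dimension of the support of a local minimizer is related to $\alpha$ in~\cite{BCLR}. For $\alpha>2$, Carrillo, Figalli and Patacchini~\cite{CFP} proved discreteness, and Vlasiuk~\cite{V} extended their theorem to Riemannian manifolds. These proofs show that the potential cannot be conditionally positive semi-definite on a convergent sequence. Our Lagrangians belong to the borderline case $\alpha=2$, where this argument fails. For instance, $1-|x-y|^2$ is positive semi-definite on every small circle in the plane.

A second line of work uses algebraic or analytic structure. It includes the nodal set method of~\cite{BFSM}, the discreteness results on spheres of Bilyk, Glazyrin, Matzke, Park and Vlasiuk~\cite{BGMPV1}, and the finite-rank method of Park~\cite{P}. Linear programming identifies minimizers for \eqref{Dsphere} on $S^2$ at two values of $\tau$~\cite[Section~8.2]{BGMPV2}. None of these tools is available for a general function $\D$ of finite smoothness.

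Our starting point consists of two ideas from~\cite{BFSM}. The first is that concavity of $\D$ is in tension with the minimality of $\ell$ on $M$ \cite[Lemma~5.1]{BFSM}. This gives no immediate contradiction, because $\L(\cdot,y)$ has a convex cusp where $\D(\cdot,y)$ changes sign, and infinitely many cusps might accumulate at a point. The second idea is to control the cusps by Gram matrices formed from several nearby points and one distant point \cite[Section~7]{BFSM}. In~\cite{BFSM} this requires support points on both sides of the accumulation point at all small scales, which leads to the exponent $6/7$.

We need no information on the rate of accumulation. By a duality argument, the Gram matrices give Taylor expansions of the Lagrangian along $M$, uniformly in the distant point. We then show that, along a suitable sequence, each individual cusp is negligible to second order. The Taylor expansions provide the majorant needed to integrate this statement.

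\section{Preliminaries}\label{secprelim}

A finite linear combination of Dirac measures is called {\em balanced} if its coefficients add up to zero. The first lemma is a version of the standard variational conditions (compare~\cite{CFP,FS}). It uses only that $\L$ is continuous, symmetric and of compact range.

\begin{Lemma}\label{lemmaEL}
Let $\rho$ be a local minimizer with cover $\U$.
\begin{itemize}
\item[(i)] If $U\in\U$ and $x\in M\cap U$, then $\ell(z)\geq\ell(x)$ for all $z\in U$. In particular, $\ell$ is constant on $M\cap U$.
\item[(ii)] If $\alpha_1,\alpha_2$ are balanced and supported in $M\cap U_1$ and $M\cap U_2$, where $U_1,U_2\in\U$, then
\[ \L(\alpha_1,\alpha_1)\geq0\qquad\text{and}\qquad
\L(\alpha_1,\alpha_2)^2\leq\L(\alpha_1,\alpha_1)\,\L(\alpha_2,\alpha_2)\:. \]
\end{itemize}
\end{Lemma}
\begin{proof}
For $x\in M$, let $\delta_x^r$ be the normalized restriction of $\rho$ to the ball of radius $r$ about $x$ in some metric. For (i), insert $\alpha=t(\delta_z-\delta_x^r)$ into \eqref{diff}, divide by $t$, and let first $t\searrow0$ and then $r\searrow0$.

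For (ii), replace every Dirac measure $\delta_x$ in $c_1\alpha_1+c_2\alpha_2$ by $\delta_x^r$. For small $r$, all sufficiently small multiples of the resulting measure are admissible variations, and the linear term in \eqref{diff} vanishes by~(i). Letting $r\searrow0$, we find that $\L$ is positive semi-definite on the span of $\alpha_1$ and $\alpha_2$.
\end{proof}

\begin{Lemma}\label{lemmamult}
If $x$ is a local minimum of $\ell$, then there is a multiplier at $x$.
\end{Lemma}
\begin{proof}
Let $\theta$ run through the Borel functions with values in $[0,1]$ which equal one on $\{\D(x,\cdot)>0\}$ and vanish outside $\J(x)$. The differentials $dG_\theta(x)$ form a convex subset of $T_x^*\F$. It is compact, because the functions $\theta$ form a weakly compact subset of $L^2(\J(x),d\rho)$. Its support function is
\[ \xi\mapsto\int_{\{\D(x,\cdot)>0\}}\partial_\xi\D(x,y)\,d\rho(y)
+\int_{\{\D(x,\cdot)=0\}}\max\big(0,\partial_\xi\D(x,y)\big)\,d\rho(y)\:, \]
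where derivatives act on the first argument. This is the one-sided derivative of $\ell$ in the direction $\xi$, and hence it is non-negative. By the separation theorem, the convex set contains zero.
\end{proof}

Note that a multiplier at $x$ satisfies $\theta\,\D(x,\cdot)=\L(x,\cdot)$, so that $G_\theta(x)=\ell(x)$.

\section{Taylor Expansions along Space-Time}\label{sectaylor}

Let $\rho$ be a local minimizer and $x\in M$. We work in a chart in which $x$ is the origin of $\R^d$. We choose an open ball $\Omega$ about the origin such that $\overline\Omega$ lies in a member of $\U$, and such that $\D$ is positive and of class $C^4$ on $\overline\Omega\times\overline\Omega$. Let $Y\subset\F$ be a compact set containing $\J(z)$ for all $z\in\overline\Omega$.

\begin{Def}
A function $f:M\cap\Omega\to\R$ is {\bf $C$-tame} if there is a linear form $L$ on $\R^d$ with $\|L\|\leq C$ such that
\[ |f(z)-f(0)-L(z)|\leq C\,|z|^2\qquad\text{for all }z\in M\cap\Omega\:. \]
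\end{Def}

The functions $\D(\cdot,y)$ with $y\in Y$ are tame with a common constant, by Taylor's theorem. The Lagrangian is merely Lipschitz continuous, but along $M$ it has a similar property.

\begin{Prp}\label{prptame}
There is a constant $C$ such that $\L(\cdot,y)-\L(\cdot,y')$ is $C$-tame whenever $y,y'\in M\cap Y$ lie in a common member of $\U$.
\end{Prp}
\begin{proof}
Let $V$ be the space of finitely supported real functions $c$ on $(M\cap\Omega)\setminus\{0\}$. For $c\in V$ we set
\[ \alpha_c=\sum_zc(z)\,(\delta_z-\delta_0)\:,\qquad v_c=\sum_zc(z)\,z\in\R^d\:,\qquad
\|c\|=\sum_z|c(z)|\,|z|^2\:. \]
Taylor's theorem gives $|\int g\,d\alpha_c|\leq C_0\,\|g\|_{C^2}\,(|v_c|+\|c\|)$ for $g\in C^2(\overline\Omega)$. We apply this estimate to $\D$ in both variables. Since $\L=\D$ on $\Omega\times\Omega$, we obtain
\[ \L(\alpha_c,\alpha_c)\leq C_1\,\big(|v_c|+\|c\|\big)^2\:. \]
Set $f=\L(\cdot,y)-\L(\cdot,y')$. Since $\L$ is bounded on $Y\times Y$, Lemma~\ref{lemmaEL}~(ii) with $\alpha_1=\alpha_c$ and $\alpha_2=\delta_y-\delta_{y'}$ yields
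\[ \Big|\sum_zc(z)\,\big(f(z)-f(0)\big)\Big|\leq C\,\big(|v_c|+\|c\|\big)\:, \]
with $C$ independent of $c$, $y$ and $y'$. The sum on the left thus defines a functional of norm at most $C$ on the subspace $\{(v_c,c)\}$ of $\R^d\oplus V$, equipped with the norm $|v|+\|c\|$. By the Hahn-Banach theorem it has an extension $(v,c)\mapsto L(v)+b(c)$ with $\|L\|\leq C$ and $\|b\|\leq C$. Taking for $c$ the characteristic function of a point $z$, we get $|f(z)-f(0)-L(z)|=|b(c)|\leq C|z|^2$.
\end{proof}

The linear form $L$ need not be unique, and we have no control of how fast a sequence in $M$ aligns with its tangent direction. The next two lemmas make such control unnecessary.

\begin{Lemma}\label{lemmauniform}
Let $(x_j)$ be a sequence in $(M\cap\Omega)\setminus\{0\}$. For every $C$ there is $C'$ with the following property. If $f$ is $C$-tame with $f(0)=0$, and if the sequence $f(x_j)/|x_j|^2$ is bounded, then it is bounded by $C'$.
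\end{Lemma}
\begin{proof}
The linear forms for which $\sup_j|L(x_j)|/|x_j|^2$ is finite form a finite-dimensional vector space. On it, this supremum is a seminorm, so it is at most $C_2\|L\|$ for some constant $C_2$. The form associated with $f$ belongs to this space. Hence $C'=C_2C+C$ has the stated property.
\end{proof}

\begin{Lemma}\label{lemmasubseq}
Every sequence $(u_j)$ in a finite-dimensional real vector space has a subsequence along which $L(u_j)$ converges in $[-\infty,\infty]$ for all linear forms $L$ simultaneously.
\end{Lemma}
\begin{proof}
We use induction on the dimension. If there is a bounded subsequence, we take a convergent one. Otherwise we may assume that $|u_j|\to\infty$ and $u_j/|u_j|\to e$. Then $L(u_j)\to\pm\infty$ whenever $L(e)\neq0$. The remaining forms descend to the quotient by $\R e$, where the induction hypothesis applies.
\end{proof}

\section{The Second-Order Euler-Lagrange Equation}\label{secEL2}

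\begin{proof}[Proof of Theorem~\ref{thmEL2}]
We keep the notation of Section~\ref{sectaylor}. Let $x_j\in(M\cap\Omega)\setminus\{0\}$ with $x_j\to0$ and $x_j/|x_j|\to w$.

\smallskip
{\em Step 1: Choice of the sequence.} We pass to a subsequence as in Lemma~\ref{lemmasubseq} for $u_j=x_j/|x_j|^2$. Then the limit
\[ \eta(y)=\lim_{j\to\infty}\frac{\D(x_j,y)}{|x_j|^2}\;\in[-\infty,\infty] \]
exists for {\em every} $y\in\F$. Indeed, if $\D(0,y)\neq0$, the limit is infinite and has the sign of $\D(0,y)$. If $\D(0,y)=0$, then
\[ \frac{\D(x_j,y)}{|x_j|^2}=\nabla\D(0,y)\cdot u_j+\frac12\,\nabla^2\D(0,y)(w,w)+o(1)\:, \]
and the first term converges by the choice of the subsequence.

\smallskip
{\em Step 2: Choice of the multiplier.} By Lemmas~\ref{lemmaEL} and~\ref{lemmamult}, there is a multiplier $\theta_j$ at each $x_j$. These functions vanish outside $Y$. Along a further subsequence, they converge weakly in $L^2(Y,d\rho)$ to a function $\theta$ with values in $[0,1]$, which we extend by zero. If $\eta(y)>0$, then $\theta_j(y)=1$ for large $j$. If $\eta(y)<0$, then $\theta_j(y)=0$ for large $j$. After changing $\theta$ on a null set, we therefore have
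\begin{equation}\label{thetaeta}
\theta=1\ \text{ on }\{\eta>0\}\qquad\text{and}\qquad\theta=0\ \text{ on }\{\eta<0\}\:.
\end{equation}
Since $\nabla\D(x_j,\cdot)\to\nabla\D(0,\cdot)$ uniformly on $Y$, the equations $dG_{\theta_j}(x_j)=0$ imply $dG_\theta(0)=0$. Hence $\theta$ is a multiplier at the origin.

\smallskip
{\em Step 3: Each cusp is negligible.} For $z\in\Omega$ we set
\[ R_y(z)=\L(z,y)-\theta(y)\,\D(z,y)\:. \]
Then $R_y(0)=0$, and $R_y$ vanishes identically if $y\notin Y$. We claim that
\begin{equation}\label{pointwise}
\lim_{j\to\infty}\frac{R_y(x_j)}{|x_j|^2}=0\qquad\text{for every }y\:.
\end{equation}
If $\eta(y)\neq0$, then $R_y(x_j)=0$ for large $j$ by \eqref{thetaeta}. If $\eta(y)=0$, the claim follows from $|R_y(x_j)|\leq|\D(x_j,y)|$.

\smallskip
{\em Step 4: A majorant.} We cover $M\cap Y$ by finitely many sets $U_1,\ldots,U_m\in\U$ and choose points $y_k\in M\cap Y\cap U_k$. For $y\in M\cap Y\cap U_k$, the function $R_y-R_{y_k}$ is tame by Proposition~\ref{prptame}, with a constant independent of $y$. In view of \eqref{pointwise}, Lemma~\ref{lemmauniform} applies to it and gives
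\[ \frac{|R_y(x_j)|}{|x_j|^2}\leq C'+\max_{1\leq k\leq m}\;\sup_i\frac{|R_{y_k}(x_i)|}{|x_i|^2}
\qquad\text{for all $j$ and all $y\in M\cap Y$}\:. \]
The right side is a finite constant, again by \eqref{pointwise}.

\smallskip
Since $\rho(Y)<\infty$, dominated convergence now shows that
\[ \ell(x_j)-G_\theta(x_j)=\int R_y(x_j)\,d\rho(y)=o\big(|x_j|^2\big)\:. \]
Lemma~\ref{lemmaEL}~(i) gives $\ell(x_j)=\ell(0)=G_\theta(0)$. Thus $G_\theta(x_j)-G_\theta(0)=o(|x_j|^2)$. As the origin is a critical point of the $C^2$-function $G_\theta$, this means that $\nabla^2G_\theta(w,w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Suppose that $x$ is an accumulation point of $M$. Then $x\in M$, and there is a tangent direction $w$ at $x$. We choose $\theta$ as in Theorem~\ref{thmEL2} and $\gamma$ as in Definition~\ref{defconcave}. Since $x$ is a critical point of $G_\theta$,
\[ 0=\nabla^2G_\theta(w,w)=\int_{\J(x)}\theta(y)\;\frac{d^2}{dt^2}\,\D\big(\gamma(t),y\big)\Big|_{t=0}\,d\rho(y)\:. \]
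The integrand is non-positive. It is strictly negative in a neighborhood of $y=x$, where $\theta=1$. This neighborhood has positive measure because $x\in M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corriem}]
We extend $\phi$ to a smooth even function which is negative beyond $R$ and becomes constant before the injectivity radius is reached. This is possible because $\phi'(R)<0$. Then $\D=\phi\circ\dist$ is smooth, and it has compact range by completeness. Let $\gamma$ be the geodesic with $\dot\gamma(0)=w$, and set $r(t)=\dist(\gamma(t),y)$. If $0<r(0)\leq R$, the Hessian comparison theorem gives $\ddot r(0)\geq0$. Hence $\phi''(r)\,\dot r^2+\phi'(r)\,\ddot r\leq0$ at $t=0$. For $y=x$, the second derivative equals $\phi''(0)|w|^2<0$. Thus Theorem~\ref{thmmain} applies.
\end{proof}

\section{Spheres of Arbitrary Dimension}\label{secsphere}

In this section we prove Theorem~\ref{thmsphere}. Dropping a positive factor, we write $\D(x,y)=p(\la x,y\ra)$ with
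\begin{equation}\label{pdef}
p(t)=(1+t)(t-a)\:,\qquad p'(t)=1-a+2t\:,\qquad a=1-\frac{2}{\tau^2}\:.
\end{equation}
Given $x\in S^d$ and a unit tangent vector $w$ at $x$, we regard $t=\la x,y\ra$ and $z=\la w,y\ra$ as functions of $y$. The second derivative of $\D(\cdot,y)$ along the great circle through $x$ in the direction $w$ is
\[ 2z^2-t\,p'(t)\leq2-(1-a)\,t-4t^2\:. \]
The right side is decreasing on $[a,1]$ and equals $(1+a)(2-3a)$ at $t=a$. At the antipode $t=-1$, which is the only other point of $\J(x)$, it equals $-1-a$. Thus $\D$ is concave on light cones if $a\geq2/3$, that is, if $\tau\geq\sqrt6$. Theorem~\ref{thmmain} gives the first claim.

From now on, let $\tau\geq\sqrt3$, so that $a\geq1/3$. Let $\rho$ be a minimizer of total volume one, with action $s>0$. We assume that $M$ is infinite and derive a contradiction. By~\cite[Lemmas~3.4, 3.5 and Corollary~3.6]{FS}, any normalized minimizer on a compact manifold satisfies $\ell\geq s$, with equality on its support, and $\L$ is a positive semi-definite kernel on this support.

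\subsection{Reduction to finitely many light cones}
The following reduction is of the type used in~\cite{BGMPV1} and~\cite[Corollary~1.1]{P}. We write $\L(x,y)=\la\Phi(x),\Phi(y)\ra$ on $M\times M$, where $\Phi$ is a continuous map to a Hilbert space. On a small cap, $\L$ is a polynomial kernel and thus has finite rank. Since finitely many such caps cover $M$, the span of $\Phi(M)$ is finite-dimensional. By Carath\'eodory's theorem there is a finitely supported probability measure $\rho'$ on $M$ with $\int\Phi\,d\rho'=\int\Phi\,d\rho$. The associated function $\ell'$ equals $s$ on $M$. Hence $\rho'$ is again a minimizer, and every point of $M$ is a minimum of $\ell'$.

\begin{Lemma}\label{lemmabessel}
Let $\alpha$ be a finitely supported signed measure on $M$, and set $F(y)=\L(\alpha,\delta_y)$. Then $\int F^2\,d\rho'\leq s\,\L(\alpha,\alpha)$.
\end{Lemma}
\begin{proof}
For $\beta=F\rho'$ we have $\L(\alpha,\beta)=\int F^2\,d\rho'$. Using $\L\geq0$ and $2F(x)F(y)\leq F(x)^2+F(y)^2$, we also get $\L(\beta,\beta)\leq s\int F^2\,d\rho'$. The claim follows from the Schwarz inequality for $\L$.
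\end{proof}

We choose distinct points $x_j\in M$ converging to a point $x\in M$, such that $(x_j-x)/|x_j-x|\to w$. We may assume that, for each $y\in\supp\rho'$, no $x_j$ equals $-y$, and the sign of $\D(x_j,y)$ does not depend on $j$. Let $A$ and $N$ be the subsets of $\supp\rho'$ where this sign is positive and zero, respectively. Let $W\subset\R^{d+1}$ be the span of the differences $x_i-x_j$. Then $w\in W$ and $W\perp N$. Moreover $\dim W\geq2$, because a line meets the sphere in at most two points.

Let $\theta_j$ be a multiplier at $x_j$ for the measure $\rho'$. We may assume that the measures $\nu_j=\theta_j\rho'$ converge to a measure $\nu$. It agrees with $\rho'$ on $A$ and is supported in $A\cup N\subset\{t\geq a\}$. The multiplier condition says that
\[ \int p'(\la x_j,y\ra)\,y\;d\nu_j(y)=\kappa_j\,x_j \]
for some $\kappa_j\in\R$. Since $p$ is quadratic, it follows that for unit vectors $u$,
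\[ G_{\theta_j}(u)=s+B_j(u-x_j)\:,\qquad\text{where}\qquad
B_j(v)=\int\la v,y\ra^2\,d\nu_j-\frac{\kappa_j}2\,|v|^2\:. \]
We have $G_{\theta_j}(x_i)=\ell'(x_i)=s$, and hence $B_j(x_i-x_j)=0$ for all $i,j$. For $v\in W$, the integral in $B_j(v)$ does not depend on $j$, because $W\perp N$. Comparing $B_j(x_i-x_j)$ with $B_i(x_j-x_i)$, we conclude that all $\kappa_j$ have the same value $\kappa$. By polarization, $B_j$ then vanishes identically on $W$. Passing to the limit, we obtain
\begin{gather}
B(v):=\int\la v,y\ra^2\,d\nu-\frac\kappa2\,|v|^2=0\qquad\text{for all }v\in W\:,\label{Bzero}\\
\int p'(t)\,y\;d\nu=\kappa\,x\:,\qquad\int p(t)\,d\nu=s\:.\label{balance}
\end{gather}
In particular, $\nu\neq0$ and $\kappa=\int t\,p'(t)\,d\nu>0$.

\subsection{Three estimates and the contradiction}
First, \eqref{Bzero} gives
\begin{equation}\label{est1}
\int z^2\,d\nu=\frac\kappa2\:.
\end{equation}

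Second, \eqref{balance} shows that the symmetric bilinear form of $B$ satisfies
\[ B(x,v)=-\frac{1-a}2\int\la v,y\ra\,d\nu\qquad\text{for all }v\in\R^{d+1}\:. \]
In particular $B(x)<0$, so that $x\notin W$. Since $\dim W\geq2$, the space $W$ therefore contains a vector $e+bx$, where $b\in\R$ and $x,w,e$ are orthonormal. Setting $\zeta=\la e,y\ra$, the equation $B(e+bx)=0$ gives
\begin{align*}
\frac\kappa2&=\int\zeta^2\,d\nu-(1-a)\Big(b\int\zeta\,d\nu+\frac{b^2}2\int t\,d\nu\Big)\\
&\leq\int\zeta^2\,d\nu+\frac{1-a}2\,\frac{\big(\int\zeta\,d\nu\big)^2}{\int t\,d\nu}
\;\leq\;\frac{1+a}{2a}\int\zeta^2\,d\nu\:.
\end{align*}
Here we maximized over $b$ and then used the Schwarz inequality and $t\geq a$. Since $a\geq1/3$, we get
\begin{equation}\label{est2}
\int\zeta^2\,d\nu\geq\frac\kappa4\:.
\end{equation}

Third, we apply Lemma~\ref{lemmabessel} to $\alpha=(\delta_{x_j}-\delta_x)/|x_j-x|$. As $j\to\infty$, we have $F\to p'(t)\,z$ on $A$ and $\L(\alpha,\alpha)\to p'(1)=3-a$. Since $z=0$ on $N$, it follows that
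\begin{equation}\label{est3}
\int p'(t)^2\,z^2\,d\nu\leq(3-a)\,s\:.
\end{equation}

To combine these estimates, we set $\lambda=1/(2-2a)\geq3/4$ and use the identity
\[ t\,p'(t)=\lambda\,(3-a)\,p(t)+h(t)\,(1-t^2)\:,\qquad
h(t)=\lambda\,\frac{(3a-1)\,t+a(3-a)}{1+t}\:. \]
For $1/3\leq a\leq t\leq1$ we have $a(3-a)\geq8/9$ and $p'(t)\geq1+t$. Hence
\[ h(t)\geq\frac2{3(1+t)}\:,\qquad
h(t)+\lambda\,p'(t)^2\geq\frac2{3(1+t)}+\frac34\,(1+t)^2\geq\frac{11}6\:, \]
where the last expression in $t$ is increasing and was evaluated at $t=1/3$. In particular, $h>1/3$ for $t<1$, and thus wherever $\zeta\neq0$. We now integrate the identity and use $1-t^2\geq z^2+\zeta^2$ together with \eqref{balance}--\eqref{est3}:
\[ \kappa\geq\int\big(h+\lambda\,p'^2\big)\,z^2\,d\nu+\int h\,\zeta^2\,d\nu
>\frac{11}6\cdot\frac\kappa2+\frac13\cdot\frac\kappa4=\kappa\:. \]
This contradiction completes the proof of Theorem~\ref{thmsphere}. \qed

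\section{Generic Discreteness}\label{secgeneric}

The argument in this section takes place near the diagonal, in the spirit of~\cite{CFP}, but it uses derivatives of high order. A similar passage from Gram matrices to derivatives is carried out on curves in~\cite[Section~5]{P}.

\begin{proof}[Proof of Theorem~\ref{thmgeneric}]
By the theorem of Mostow and Palais~\cite{Mo}, we may assume that $\F$ is a submanifold of $\R^N$ on which the group acts by orthogonal transformations. Smooth functions are extended off $\F$ by the nearest point projection. Let $\Pi_k$ be the space of polynomials on $\R^N$ of degree at most $k$, and set $m=\dim\Pi_k$. Let $\mathscr B_k$ be the set of those functionals
\[ \beta(f)=\sum_{k<|\mu|\leq m}b_\mu\,\partial^\mu f(x)\:,\qquad x\in\F\:,\quad\sum_\mu b_\mu^2=1\:, \]
which annihilate every smooth function vanishing on $\F$. The corresponding set of parameters $(x,b)$ is compact. If a kernel $K$ is smooth near the diagonal, we denote by $K(\beta,\beta)$ the result of applying $\beta$ in both variables. It depends only on the restriction of $K$ to $\F\times\F$. By compactness, the set
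\[ \mathscr O_k=\big\{E\in\mathscr E\::\:(\D_0+E)(\beta,\beta)<0\text{ for all }\beta\in\mathscr B_k\big\} \]
is open. We set $\mathscr O=\bigcup_k\mathscr O_k$.

\smallskip
{\em Density.} The Gaussian $K(x,y)=e^{-|x-y|^2}$ has a positive Fourier transform. Hence $K(\beta,\beta)$ is positive, and bounded away from zero on $\mathscr B_k$. Let
\[ K_k(x,y)=\sum_{i>k}\frac{(-|x-y|^2)^i}{i!}\:. \]
Each monomial of the polynomial $K-K_k$ has degree at most $k$ in $x$ or in $y$. Therefore $K_k(\beta,\beta)=K(\beta,\beta)$ on $\mathscr B_k$. Let $\chi\in C_0^\infty(\R)$ be equal to one near zero. Given $E\in\mathscr E$, the function
\[ E_\delta=E-\Lambda\,\chi\big(|x-y|/\delta\big)\,K_k(x,y) \]
lies in $\mathscr O_k$ for all $\delta>0$, provided that $\Lambda$ is a sufficiently large constant. Since $K_k$ vanishes to order $2k+2$ on the diagonal, $E_\delta\to E$ in $C^{2k+1}$ as $\delta\searrow0$. As $k$ is arbitrary, $\mathscr O$ is dense.

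\smallskip
{\em Finiteness.} Let $E\in\mathscr O_k$, and suppose that the support $M$ of a local minimizer has an accumulation point $x$. For every $n$ we choose distinct points $z_0,\ldots,z_m\in M$ within distance $1/n$ of $x$. They carry a non-zero combination $\alpha_n$ of Dirac measures which annihilates $\Pi_k$. In particular, $\alpha_n$ is balanced. It does not annihilate $\Pi_m$, since $\Pi_m$ interpolates arbitrary values at $m+1$ points. We normalize it so that the coefficients
\[ b^n_\mu=\frac1{\mu!}\int(z-x)^\mu\,d\alpha_n(z)\:,\qquad|\mu|\leq m\:, \]
form a unit vector, and we pass to a subsequence with $b^n\to b$.

A smooth function $f$ agrees at $z_0,\ldots,z_m$ with its Kergin interpolant (see~\cite{Mi})
\[ z\mapsto\sum_{i=0}^m\int_{\Delta_i}D^if(t_0z_0+\cdots+t_iz_i)\,(z-z_0,\ldots,z-z_{i-1})\,dt\:, \]
where $\Delta_i$ is the standard simplex, of volume $1/i!$. This polynomial lies in $\Pi_m$ and differs from the Taylor polynomial of $f$ at $x$ by $O(\|f\|_{C^{m+1}}/n)$. Hence $\alpha_n$ converges, in the dual norm of $C^{m+1}$ on a ball about $x$, to the functional $\beta$ with parameters $(x,b)$. This functional lies in $\mathscr B_k$. Consequently,
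\[ \L(\alpha_n,\alpha_n)\to(\D_0+E)(\beta,\beta)<0\:, \]
which contradicts Lemma~\ref{lemmaEL}~(ii).
\end{proof}

We now consider the causal action with prescribed eigenvalues (see~\cite[Section~1.1]{FS}). Let $f\geq2n$, and let $\F$ be the manifold of Hermitian $f\times f$-matrices of rank $2n$ with given non-zero eigenvalues $c_1,\ldots,c_{2n}$, half of which are positive. In terms of the non-trivial eigenvalues $\lambda_i$ of $xy$, the Lagrangian is
\[ \L(x,y)=\sum_{i=1}^{2n}|\lambda_i|^2-\frac1{2n}\Big(\sum_{i=1}^{2n}|\lambda_i|\Big)^2\:. \]

\begin{Corollary}\label{corcfs}
Assume that $c_i+c_j\neq0$ for all $i,j$. Then for an open and dense set of smooth, symmetric and unitarily invariant functions $E$, all local minimizers for the Lagrangian $\L+E$ have finite support.
\end{Corollary}
\begin{proof}
It suffices to show that $\L$ is smooth near the diagonal. If $xyv=\lambda v$ with $\lambda\notin\R$, then $\la v,yv\ra=0$, because both $\la yv,xyv\ra$ and $\la yv,v\ra$ are real. Suppose that this happens for pairs $(x,y)$ converging to $(x_0,x_0)$. In the limit we obtain a unit eigenvector $v$ of $x_0^2$, with non-zero eigenvalue, such that $\la v,x_0v\ra=0$. By the assumption on the $c_i$, the vector $v$ is an eigenvector of $x_0$, which is a contradiction. Hence near the diagonal all $\lambda_i$ are real, and by continuity they are positive. There $\L=\Tr((xy)^2)-\frac1{2n}(\Tr xy)^2$ is a polynomial.
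\end{proof}

\section{A Minimizer with Continuous Support}\label{secexample}

It is known that minimizers may be continuous if all their points are timelike or lightlike separated~\cite{FS}. We finally show that the presence of spacelike separation does not force discreteness either. For $k\geq2$, we consider the operators
\[ (1+\tau\,x\cdot\sigma)\otimes|u\ra\la u|\qquad\text{on }\C^2\otimes\C^k\:, \]
where $x\in S^2$, $\sigma$ denotes the Pauli matrices and $u\in\C^k$ is a unit vector. They form the manifold $\F=S^2\times\C P^{k-1}$. The second factor multiplies the eigenvalues of a product of two such operators by $|\la u,v\ra|^2$. Thus, up to a constant, the causal Lagrangian is $\max(0,\D)$ with
\[ \D\big((x,u),(y,v)\big)=p(\la x,y\ra)\:|\la u,v\ra|^4 \]
and $p$ as in \eqref{pdef}.

\begin{Prp}\label{prpexample}
Let $\tau^2=(5+\sqrt5)/2$. Let $\rho$ be the product of the normalized counting measure on the vertices of a regular icosahedron with the invariant probability measure on $\C P^{k-1}$. Then $\rho$ is a minimizer on $\F$. Its support has dimension $2k-2$ and contains spacelike separated points.
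\end{Prp}
\begin{proof}
We use linear programming, as is done for the icosahedron on $S^2$ in~\cite[Section~8.2]{BGMPV2}. Here $a=1/\sqrt5$. The polynomial $q(t)=p(t)\,(t+a)^2/(1+a)^2$ satisfies $q\leq\max(0,p)$ on $[-1,1]$. Its expansion in Legendre polynomials is
\[ (1+a)^2\,q=\frac8{35}\,P_4+\frac{2(1+a)}5\,(P_3+P_1)+\Big(\frac47+\frac23\Big(a-\frac15\Big)\Big)P_2+\frac{2(1+a)}{15}\:. \]
All coefficients are positive, and the mean of $q$ is $2/(15(1+a))=p(1)/12$. Hence $q(\la x,y\ra)\,|\la u,v\ra|^4$ is a positive semi-definite kernel which lies below $\L$ and is invariant under the transitive group $\mathrm{SO}(3)\times\mathrm U(k)$. Its action is convex and invariant, so it is smallest at the invariant probability measure. Every probability measure on $\F$ therefore has action at least
\[ \frac{p(1)}{12}\iint|\la u,v\ra|^4\,du\,dv\:. \]
Distinct vertices of the icosahedron have scalar product $\pm a$ or $-1$, where $\max(0,p)$ vanishes. Thus $\rho$ attains this bound. Pairs with $\la x,y\ra=-a$ and $\la u,v\ra\neq0$ are spacelike separated.
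\end{proof}

\end{document}
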